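\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\vac}{|0\rangle}

\begin{document}
\title{Multi-time correlations of coalescing and annihilating\\ random walks on the ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute all multi-time correlation functions of random walks on $\Z_N$ that annihilate with probability $\theta$ and otherwise coalesce on meeting. The answer, valid for every $\theta\in[0,1]$ and for bond-dependent rates, is a weighted sum of $2n\times2n$ Pfaffians with twisted kernels. At equal times it reduces to the bi-Pfaffian formula of Povolotsky, Tribe and Zaboronski. For $\theta=1$ it shows that the whole space-time process is bi-Pfaffian, which answers their question. For $\theta<1$ we prove that this fails, whatever kernels are used: the process started from the full ring needs at least of order $4^N/N^3$ Pfaffians, and on $\Z$ no finite number is enough. The annihilation events, taken together with the final configuration, remain bi-Pfaffian for every $\theta$.
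\end{abstract}

\section{Introduction}

Annihilating and coalescing random walks are the basic lattice models of the reactions $A+A\to\emptyset$ and $A+A\to A$. They are the cases $\theta=1$ and $\theta=0$ of the coalescing and annihilating random walks (CARW), in which a collision ends in annihilation with probability $\theta$ and in coalescence otherwise.

In one dimension the law at a fixed time is well understood. Free-fermion solutions go back to \cite{Fel,Lus}; see \cite{Sch} for a review. A local change of basis relates coalescence to annihilation \cite{KPWH}, and the hierarchies of correlation functions were obtained in \cite{bA,MbA}. Tribe and Zaboronski \cite{TZ} identified the fixed-time laws of the Brownian models as Pfaffian point processes. The same was proved for CARW on $\Z$ in \cite{GPTZ}, and recent work treats general entrance laws \cite{TZ26} and general skip-free coalescing dynamics \cite{Sni}. On the ring, Povolotsky, Tribe and Zaboronski \cite{PTZ} found that the equal-time correlation functions are linear combinations of two Pfaffians. They called such a process bi-Pfaffian.

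Less is known at unequal times. Two-time functions have been computed for the Glauber chain \cite{MS04} and for coalescence \cite{MS07,DFH}. Annihilating Brownian motions on the line form an extended Pfaffian process \cite{TYZ}. The same claim for coalescing motions was withdrawn in the erratum to \cite{TYZ}, and the corrected version records that its authors have no simple description of the multi-time law in that case. For the ring, \cite{PTZ} poses the problems of finding the multi-time correlation functions and of deciding whether they are bi-Pfaffian, at least for $\theta=1$.

We find these functions for all $\theta$. They are bi-Pfaffian for $\theta=1$, as the free-fermion picture suggests. For $\theta<1$ an observation of a particle may twist the subsequent evolution of the kernels, exchanging periodic and antiperiodic boundary conditions, and the correlation function is an average over these twists. We then show that no choice of kernels restores a short Pfaffian formula. To our knowledge neither the formula for $\theta<1$ nor the obstruction has appeared before.

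Several of the tools are borrowed. The duality functions and their division into two sectors come from \cite{GPTZ,PPTWZ,PTZ}. We combine them with the Jordan--Wigner transformation \cite{LSM,Fel} and Wick's formula. The twists act on fermions as the order and disorder operators of the Ising model do \cite{KC}. The lower bound uses the stability of Pfaffian processes under reweighting and a count of parameters, both in the spirit of \cite[Section~4]{BR}, and the Lie-algebraic method of control theory \cite{JS}.

Section \ref{sec:results} defines the model and states the results. Section \ref{sec:duality} proves the exact formulas, Theorems \ref{thm:main} and \ref{thm:events}. Section \ref{sec:initial} verifies their hypothesis for Bernoulli initial conditions. Section \ref{sec:lower} proves the lower bound, Theorem \ref{thm:lower}.

\section{Model, results and discussion}\label{sec:results}

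Let $\cL=\Z_N=\{1,\dots,N\}$ with $N\ge2$. We identify a configuration $\eta\in\{0,1\}^{\cL}$ with its set of occupied sites. Bond $y$ joins the sites $y-1$ and $y$. A particle crosses it to the right at rate $r_y\ge0$ and to the left at rate $l_y\ge0$. If the target site is occupied, it becomes empty with probability $\theta$ and otherwise keeps one particle. The model of \cite{PTZ} has $r_y\equiv r$ and $l_y\equiv1-r$. We extend the rates periodically to $\Z$ and put
\[
\Delta g(y)=r_y\bigl(g(y-1)-g(y)\bigr)+l_y\bigl(g(y+1)-g(y)\bigr),\qquad \nabla g(y)=g(y+1)-g(y).
\]
A subscript on $\Delta$ or $\nabla$ selects a variable. The multi-time correlation functions are
\[
\rho(I)=\E\prod_{(x,t)\in I}\eta_t(x),\qquad I\subset\cL\times[0,\infty)\ \text{finite and nonempty}.
\]

For $W\subset\cL$ let $f_W(\eta)=(-\theta)^{|\eta\cap W|}$, with $0^0=1$, and let $\Phi=\E f_{\cL}(\eta_0)$. For a sign $\sigma=\pm1$ and a possibly empty set $\bm y=\{y_1<\dots<y_{2q}\}\subset\{1,\dots,N\}$, put
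\[
f^\sigma_{\bm y}=f_W+\sigma f_{\cL\setminus W},\qquad W=[y_1,y_2)\cup\dots\cup[y_{2q-1},y_{2q}).
\]
We call the law of $\eta_0$ \emph{admissible} if there are numbers $K_0^\sigma(x,y)$, $1\le x<y\le N$, such that
\begin{equation}\label{eq:adm}
\E f^\sigma_{\bm y}(\eta_0)=(1+\sigma\Phi)\Pf\bigl(K^\sigma_0(y_i,y_j);\,1\le i<j\le2q\bigr)
\quad\text{for all }\sigma,\bm y.
\end{equation}
If $1+\sigma\Phi\ne0$, the case $q=1$ determines $K_0^\sigma$. Otherwise $K_0^\sigma$ is arbitrary and enters with weight zero below. Condition \eqref{eq:adm} is the hypothesis of \cite[Theorem~1]{PTZ}, in the form used in Lemma~3 there, except that we also allow $\Phi=\pm1$.

A \emph{scalar kernel of type $\sigma$} is a function $K$ on $\{(x,y)\in\Z^2:x\le y\le x+N\}$ with
\[
K(x,x)=1,\qquad K(x,y)=\sigma K(y,x+N).
\]
Its values at $1\le x<y\le N$ are arbitrary and determine it. In particular we regard $K_0^\sigma$ as a kernel of type $\sigma$. We need three operations on such kernels.
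\begin{itemize}
\item \emph{Evolution.} Let $U_tK$ be the solution at time $t$, among kernels of type $\sigma$, of
\begin{equation}\label{eq:heat}
\partial_tK_t(x,y)=(\Delta_1+\Delta_2)K_t(x,y),\qquad x<y<x+N,
\end{equation}
with initial value $K$. This is a finite linear system. The scalar kernels of \cite{PTZ} are $K_t^\sigma=U_tK_0^\sigma$.
\item \emph{Twist at a site $z$.} Define $\chi_z:\Z\to\{\pm1\}$ by $\chi_z(y)=1$ for $z<y\le z+N$ and $\chi_z(y+N)=-\chi_z(y)$. The kernel $(\chi_z\otimes\chi_z)K$, with values $\chi_z(x)\chi_z(y)K(x,y)$, has type $-\sigma$.
\item \emph{Section at a site $x$.} Define a column-valued function $\mathbf k=\mathbf k[K,x]$ on $\Z$ by
\[
\mathbf k(y)=\begin{pmatrix}K(x,y)\\-\nabla_1K(x,y)\end{pmatrix}\quad\text{for }x<y\le x+N,
\qquad \mathbf k(y+N)=-\sigma\,\mathbf k(y).
\]
\end{itemize}

\begin{thm}\label{thm:main}
Let $\theta\in[0,1]$ and let the initial law be admissible. Let $I$ consist of distinct points $(x_1,t_1),\dots,(x_n,t_n)$ with $t_1\le\dots\le t_n$, and let $m$ be the number of indices $i$ with $t_i<t_n$. Then
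\begin{equation}\label{eq:main}
\rho(I)=\sum_{S\subset\{1,\dots,m\}}\Bigl(\frac{1-\theta}2\Bigr)^{|S|}\Bigl(\frac{1+\theta}2\Bigr)^{m-|S|}
\sum_{\sigma=\pm1}\frac{1+\sigma\Phi}2\,\Pf\K^{\sigma,S}.
\end{equation}
The skew-symmetric $2n\times2n$ matrix $\K^{\sigma,S}$ is built as follows. Put $\varepsilon_i=\chi_{x_i}$ for $i\in S$ and $\varepsilon_i\equiv1$ otherwise, and define
\begin{align}
K^{(1)}&=U_{t_1}K_0^\sigma,& K^{(i+1)}&=U_{t_{i+1}-t_i}\bigl((\varepsilon_i\otimes\varepsilon_i)K^{(i)}\bigr),\label{eq:recK}\\
\mathbf g_{ii}&=\mathbf k[K^{(i)},x_i],& \mathbf g_{i,j+1}&=e^{(t_{j+1}-t_j)\Delta}(\varepsilon_j\mathbf g_{ij}),\quad j\ge i.\label{eq:recg}
\end{align}
The $2\times2$ blocks above the diagonal, written as pairs of columns, and the diagonal blocks are given by
\begin{equation}\label{eq:blocks}
\K^{\sigma,S}(i,j)=\frac{\bigl(\mathbf g_{ij}(x_j),\,-\nabla\mathbf g_{ij}(x_j)\bigr)}{1+\theta},\qquad
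\K^{\sigma,S}_{12}(i,i)=\frac{1-K^{(i)}(x_i,x_i+1)}{1+\theta}.
\end{equation}
\end{thm}

The matrices with $S=\emptyset$ are restrictions of two kernels that do not depend on $I$. Order space-time points first by time and then by site. For $(x,s)$ preceding $(y,t)$, set
\begin{equation}\label{eq:ext}
\K^\sigma(x,s;y,t)=\frac{\bigl(\mathbf g(y),\,-\nabla\mathbf g(y)\bigr)}{1+\theta},\qquad
\mathbf g=e^{(t-s)\Delta}\,\mathbf k[K^\sigma_s,x].
\end{equation}
Set $\K^\sigma_{12}(x,s;x,s)=(1-K^\sigma_s(x,x+1))/(1+\theta)$, and complete $\K^\sigma$ by skew symmetry. We call $\K^\pm$ the \emph{extended kernels}. At equal times they are the matrix kernels of \cite{PTZ}. Thus the case $m=0$ of Theorem \ref{thm:main} is \cite[Theorem~1]{PTZ}. The terms with $S\neq\emptyset$ also disappear when $\theta=1$.

\begin{cor}\label{cor:arw}
For $\theta=1$ and an admissible initial law, the space-time process is bi-Pfaffian: for every $I$,
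\[
\rho(I)=\frac{1+\Phi}2\Pf\K^+|_{I\times I}+\frac{1-\Phi}2\Pf\K^-|_{I\times I}.
\]
If the parity of $|\eta_0|$ is deterministic, it is an extended Pfaffian process.
\end{cor}

\begin{rem}
For constant rates, $e^{t\Delta}$ is a discrete Fourier multiplier and $U_t$ is given by the expansion in \cite[Section~5]{PTZ}. Every entry of \eqref{eq:blocks} is then an explicit finite sum. As a small example, take $N=2$, $r+l=1$, $\theta=0$, $\eta_0=\cL$ and $I=\{(1,0),(1,t)\}$. The two Pfaffians with $S=\emptyset$ are $2e^{-2t}$ and $1+e^{-2t}$. The twisted ones are $1-e^{-2t}$ and $0$. The average of all four is the correct value $(1+e^{-2t})/2$.
\end{rem}

The extended kernels have a meaning for $\theta<1$ as well. Let $\mathsf N_y$ be the counting measure of the times at which a jump across bond $y$ causes an annihilation. Label the rows and columns of $\K^\sigma$ by $(x,s;1)$ and $(x,s;2)$. The label $(0,s;2)$ stands for $-\sigma$ times the row or column $(N,s;2)$.

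\begin{thm}\label{thm:events}
Let $\theta\in[0,1]$ and let the initial law be admissible. The annihilation events before time $t$ and the particles present at time $t$ jointly form a bi-Pfaffian process. Precisely, for bonds $y_1,\dots,y_q$ and sites $x_1<\dots<x_n$, the measure $\E\bigl[\prod_i\mathsf N_{y_i}(ds_i)\prod_j\eta_t(x_j)\bigr]$ has on $\{0<s_1<\dots<s_q<t\}$ the density
\[
\prod_{i=1}^q\frac{\theta(r_{y_i}+l_{y_i})}{1+\theta}\;\sum_{\sigma=\pm1}\frac{1+\sigma\Phi}2\,\Pf\K^\sigma|_{\mathcal J\times\mathcal J}.
\]
Here the ordered list $\mathcal J$ consists of the pairs of labels $(y_i,s_i;2),(y_i-1,s_i;2)$ for $i\le q$, followed by the pairs $(x_j,t;1),(x_j,t;2)$ for $j\le n$.
\end{thm}

The next lemma is due to \cite{PTZ} when $\Phi\ne\pm1$. Section \ref{sec:initial} gives a short proof of all cases.

\begin{lem}\label{lem:ber}
Every Bernoulli law, that is, every law with independent occupation numbers, is admissible. In particular every deterministic configuration is admissible.
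\end{lem}

An arbitrary initial law is therefore covered by conditioning on $\eta_0$.

The twisted matrices in \eqref{eq:main} depend on $I$. It is natural to ask whether a few other kernels, independent of $I$, could replace them. Say that the process has a \emph{Pfaffian expansion of length $R$} if, for some nonempty open interval $\mathcal T\subset(0,\infty)$,
\begin{equation}\label{eq:expansion}
\rho(I)=\sum_{a=1}^Rc_a\Pf\K_a|_{I\times I}\qquad\text{for all finite nonempty }I\subset\cL\times\mathcal T.
\end{equation}
The $c_a$ are complex constants, and the $\K_a$ are arbitrary complex skew-symmetric kernels on $\cL\times\mathcal T\times\{1,2\}$. No continuity, positivity or derived form is required.

\begin{thm}\label{thm:lower}
Let $\theta<1$ and $r_y>0$ for all $y$. The initial law need not be admissible.
\begin{enumerate}
\item[(i)] Let $\cL=\Z_N$ with $N\ge3$, and suppose that $\Pp(|\eta_0|\ge k)>0$ for some $k\ge2$. Every Pfaffian expansion has length
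\begin{equation}\label{eq:lower}
R\ge\frac1{2N(4N-1)}\binom Nk\binom N{k-1}.
\end{equation}
\item[(ii)] Let $\cL=\Z$, with bounded rates, and suppose that $\Pp(|\eta_0|\ge2)>0$. There is no Pfaffian expansion of finite length. In particular, coalescing random walks on $\Z$ are not an extended Pfaffian process.
\end{enumerate}
\end{thm}

If the full ring has positive initial probability, the choice $k=\lceil N/2\rceil$ gives $R\ge(1+o(1))\,4^N/(4\pi N^3)$. The bound \eqref{eq:lower} exceeds $2$ for $k=3$, $N\ge8$, and for $k=2$, $N\ge33$. When there is at most one particle, $\theta$ plays no role and Corollary \ref{cor:arw} applies. We obtain the following answer to the question of \cite{PTZ}.

\begin{cor}
Let $N\ge33$, let all $r_y$ be positive, and let the initial law be Bernoulli. The space-time process is bi-Pfaffian if and only if $\theta=1$ or $|\eta_0|\le1$ almost surely.
\end{cor}

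\begin{rem}
Some questions remain. The bound \eqref{eq:lower} says nothing about the smallest rings. We do not know whether a fixed ring with $\theta<1$ has a finite Pfaffian expansion at all. Our results concern lattice models, and we make no claim about coalescing Brownian motions.
\end{rem}

\section{Markov duality and multi-time correlation functions}\label{sec:duality}

Let $\mathcal F$ be the space of complex functions of configurations. Let $L$ be the generator, let $\hat\eta_x$ be multiplication by $\eta(x)$, and put $\mu_0(f)=\E f(\eta_0)$. The Markov property gives
\begin{equation}\label{eq:markov}
\rho(I)=\mu_0\bigl(e^{t_1L}\hat\eta_{x_1}e^{(t_2-t_1)L}\hat\eta_{x_2}\cdots e^{(t_n-t_{n-1})L}\hat\eta_{x_n}1\bigr).
\end{equation}
We will express each factor through fermions that create and remove the domain walls $y_i$.

\subsection{Duality functions}

The functions $f_W$ form a basis of $\mathcal F$, since they are the tensor products of the one-site functions $1$ and $(-\theta)^{\eta(x)}$. Define
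\[
X_xf_W=f_{W\triangle\{x\}},\qquad Z_xf_W=(-1)^{|W\cap\{x\}|}f_W.
\]
The identities $(1+\theta)\eta(x)=1-(-\theta)^{\eta(x)}$ and $\eta(x)(-\theta)^{\eta(x)}=-\theta\eta(x)$ give
\begin{equation}\label{eq:eta}
\hat\eta_x=\frac{1-X_x}{1+\theta}\Bigl(\frac{1+\theta}2+\frac{1-\theta}2Z_x\Bigr).
\end{equation}
The operator $Z_x$ in this formula is the source of the twists.

When the clock for right jumps across bond $y$ rings, site $y-1$ is emptied. The new value of $(-\theta)^{\eta(y)}$ has mean $(-\theta)^{\eta(y-1)+\eta(y)}$, because $\theta+(1-\theta)(-\theta)=\theta^2$. Thus $f_W$ is replaced by $X_{y-1}f_W$ if exactly one of $y-1,y$ lies in $W$, and is unchanged otherwise. Left jumps are symmetric. This is the duality of \cite{GPTZ,PPTWZ}:
\begin{equation}\label{eq:L}
L=\sum_{y\in\cL}\bigl(r_y(X_{y-1}-1)+l_y(X_y-1)\bigr)\frac{1-Z_{y-1}Z_y}2.
\end{equation}

\subsection{Fermion-function correspondence}

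Let $\Lambda$ be the exterior algebra of $\C^N$, with unit $\vac$ and the usual creation and annihilation operators $\psi_y^*,\psi_y$, $1\le y\le N$. All their anticommutators vanish except $\{\psi_y,\psi_y^*\}=1$, and $\psi_y\vac=0$. A \emph{field} is a linear combination of these $2N$ operators. Write $|\bm y\rangle=\psi^*_{y_1}\psi^*_{y_2}\cdots\vac$ for $y_1<y_2<\cdots$.

The map $\bm y\mapsto W$ is a bijection from the even subsets of $\{1,\dots,N\}$ to the subsets not containing $N$. Hence $\mathcal F=\mathcal F^+\oplus\mathcal F^-$, where the \emph{sector} $\mathcal F^\sigma$ has the basis $(f^\sigma_{\bm y})$. We identify each sector with the even part $\Lambda^{\rm ev}$ by $f^\sigma_{\bm y}\leftrightarrow|\bm y\rangle$. In sector $\sigma$ we extend the fields to all integer indices by
\[
\psi^*_{y+N}=-\sigma\psi^*_y,\qquad\psi_{y+N}=-\sigma\psi_y,
\]
writing $\psi^{*,\sigma}_y$ when the sector must be displayed. Put
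\[
\alpha_x=\psi_x^*-\psi_x,\qquad\beta_x=\psi^*_{x+1}+\psi_{x+1},\qquad\delta_x=\beta_x-\alpha_x.
\]
The fields $\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_N$ anticommute pairwise, with $\alpha_x^2=-1$ and $\beta_x^2=1$. Finally, define $\Gamma_x|\bm y\rangle=(-1)^{\#\{j:\,y_j\le x\}}|\bm y\rangle$ for $0\le x\le N$. For $1\le x\le N$ and $y\in\Z$,
\begin{equation}\label{eq:gamma}
\Gamma_x\psi_y^{*,-\sigma}=\chi_x(y)\,\psi_y^{*,\sigma}\,\Gamma_x.
\end{equation}
Indeed, this is immediate for $1\le y\le N$, and both sides are multiplied by $\sigma$ under $y\mapsto y+N$. The same relation holds for $\psi_y$.

\begin{lem}\label{lem:JW}
The operator $Z_x$ exchanges the two sectors and acts as $\Gamma_x$. The operators $X_x$ and $L$ preserve them. In sector $\sigma$,
\begin{equation}\label{eq:JW}
1-X_x=1-\alpha_x\beta_x=\delta_x\alpha_x=\delta_x\beta_x,\qquad Z_{y-1}Z_y=\beta_{y-1}\alpha_y,
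\end{equation}
and $L$ is the restriction to $\Lambda^{\rm ev}$ of
\[
H^\sigma=\sum_{y=1}^N\xi_y\psi_y,\qquad\xi_y=r_y\alpha_{y-1}+l_y\beta_y-(r_y+l_y)\psi_y^*.
\]
\end{lem}

\begin{proof}
A site $x$ lies in $W$ exactly when an odd number of the $y_j$ are at most $x$. The signs of $Z_x$ on $f_W$ and on $f_{\cL\setminus W}$ are opposite. This proves the first assertion. It also gives $Z_{y-1}Z_y=1-2\psi_y^*\psi_y=\beta_{y-1}\alpha_y$, including $y=1$, since $\Gamma_N=1$ on $\Lambda^{\rm ev}$.

For $x<N$ we have $X_xf^\sigma_{\bm y}=f^\sigma_{\bm y\triangle\{x,x+1\}}$, whereas $X_Nf^\sigma_{\bm y}=\sigma f^\sigma_{\bm y\triangle\{1,N\}}$. For $1\le z\le N$, both $\psi_z^*+\psi_z$ and $\psi_z^*-\psi_z$ send $|\bm y\rangle$ to $\pm|\bm y\triangle\{z\}\rangle$. The signs are the eigenvalues on $|\bm y\rangle$ of $\Gamma_{z-1}$ and $\Gamma_z$, respectively. In $\alpha_x\beta_x$ with $x<N$ the two signs cancel. For $x=N$, the field $\beta_N$ contributes $-\sigma$, and $\alpha_N$ then acts on an odd set and contributes $-1$. Hence $X_x=\alpha_x\beta_x$ for all $x$, and \eqref{eq:JW} follows.

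Finally, substitute $\alpha_{y-1}\beta_{y-1}\psi_y^*\psi_y=\alpha_{y-1}\psi_y$ and $\alpha_y\beta_y\psi_y^*\psi_y=\beta_y\psi_y$ into \eqref{eq:L}.
\end{proof}

The operator $H^\sigma$ acts on all of $\Lambda$. It kills $\vac$, and its commutator with a field is a field. Thus $e^{tH^\sigma}$ and $\Gamma_x$ fix $\vac$, and conjugation by either preserves the space of fields. Since $\xi_y\psi_y$ is $N$-periodic in $y$, we have $H^\sigma\psi_y^*\vac=\xi_y\vac=(\Delta\psi^*)_y\vac$ for every $y\in\Z$. Consequently
\begin{equation}\label{eq:one}
e^{tH^\sigma}\psi_y^*\vac=(e^{t\Delta}\psi^*)_y\vac.
\end{equation}

Let $\omega$ be a linear functional on $\Lambda^{\rm ev}$ with $\omega(\vac)=1$, and abbreviate $\omega(B\vac)$ to $\omega[B]$. Its \emph{kernel in sector $\sigma$} is the scalar kernel of type $\sigma$ with $K(x,y)=\omega[\psi_x^*\psi_y^*]$ for $x<y<x+N$. This is consistent because $\psi_y^*\psi^*_{x+N}=\sigma\psi^*_x\psi^*_y$.

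\begin{lem}\label{lem:two}
Let $K$ be the kernel of $\omega$ in sector $\sigma$.
\begin{enumerate}
\item[(a)] For $x<y\le x+N$ we have $\omega[\alpha_x\psi_y^*]=K(x,y)$ and $\omega[\beta_x\psi^*_y]=K(x+1,y)$.
\item[(b)] The kernel of $\omega\circ e^{tH^\sigma}$ in sector $\sigma$ is $U_tK$.
\item[(c)] The kernel of $\omega\circ\Gamma_z$ in sector $-\sigma$ is $(\chi_z\otimes\chi_z)K$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) the annihilation operators contribute in only two cases. These are $\omega[\alpha_x\psi^*_{x+N}]=\sigma$ and $\omega[\beta_x\psi^*_{x+1}]=1$, which agree with the boundary values of $K$.

For (b), let $x<y<x+N$. Then
\[
H^\sigma\psi_x^*\psi_y^*\vac=(\xi_x\psi_y^*-\xi_y\psi_x^*)\vac=(\xi_x\psi_y^*+\sigma\xi_y\psi^*_{x+N})\vac.
\]
By (a), $\omega$ sends this vector to
\[
(\Delta_1K)(x,y)+\sigma(\Delta_1K)(y,x+N)=(\Delta_1+\Delta_2)K(x,y).
\]
Applying this with $\omega\circ e^{tH^\sigma}$ in place of $\omega$ gives \eqref{eq:heat}. Part (c) follows from \eqref{eq:gamma}.
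\end{proof}

We include a proof of Wick's formula in the form that we need.

\begin{lem}\label{lem:wick}
Suppose that $\omega(|\bm y\rangle)=\Pf(\omega[\psi^*_{y_i}\psi^*_{y_j}];\,i<j)$ for every even set $\bm y$. Then, for any fields $\phi_1,\dots,\phi_{2n}$,
\[
\omega[\phi_1\cdots\phi_{2n}]=\Pf\bigl(\omega[\phi_i\phi_j];\,1\le i<j\le2n\bigr).
\]
\end{lem}

\begin{proof}
We use induction on $n$, the cases $n\le1$ being trivial. Each side is a multilinear function $F$ satisfying
\[
F(\dots,\phi,\phi',\dots)+F(\dots,\phi',\phi,\dots)=\{\phi,\phi'\}\,F(\dots),
\]
with the two adjacent arguments omitted on the right. For the Pfaffian this holds because the pairings that do not join these two arguments cancel. By induction, the difference of the two sides is alternating. It is therefore enough to test it on subsequences of $\psi_1^*,\dots,\psi_N^*,\psi_1,\dots,\psi_N$. If the last field is some $\psi_y$, both sides vanish. Otherwise equality is the hypothesis.
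\end{proof}

\subsection{Correlation functions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:adm}, the restriction of $\mu_0$ to $\mathcal F^\sigma$ is $(1+\sigma\Phi)\omega^\sigma$, where $\omega^\sigma(|\bm y\rangle)=\Pf(K_0^\sigma(y_i,y_j))$. The functional $\omega^\sigma$ has kernel $K_0^\sigma$ and satisfies the hypothesis of Lemma \ref{lem:wick}.

Insert \eqref{eq:eta} into \eqref{eq:markov}. The sites $x_{m+1},\dots,x_n$ are distinct, so their operators $Z_{x_i}$ can be moved to the far right, where they fix $1=f_\emptyset$. For $i\le m$ expand the bracket in \eqref{eq:eta}, and let $S$ be the set of indices at which $Z_{x_i}$ is chosen. This gives the outer sum and the weights in \eqref{eq:main}.

Now write $1=\frac12(f^+_\emptyset+f^-_\emptyset)$. For fixed $S$, label the two resulting terms by the sector $\sigma$ in which $\mu_0$ is evaluated. The factor $1-X_{x_i}$ then acts in sector $\sigma_i=\sigma(-1)^{\#\{j\in S:\,j<i\}}$. By Lemma \ref{lem:JW} the term labelled $(S,\sigma)$ is, apart from its weight,
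\begin{equation}\label{eq:term}
\frac{1+\sigma\Phi}{2(1+\theta)^n}\;\omega^\sigma\bigl[G_1\delta_{x_1}\alpha_{x_1}G_2\delta_{x_2}\alpha_{x_2}\cdots G_n\delta_{x_n}\alpha_{x_n}\bigr].
\end{equation}
Here the $i$th pair of fields is taken in sector $\sigma_i$, and
\[
G_1=e^{t_1H^\sigma},\qquad G_{i+1}=\Gamma_{x_i}^{\,\mathbb I(i\in S)}\,e^{(t_{i+1}-t_i)H^{\sigma_{i+1}}}.
\]

Move all the $G_i$ to the right, where they fix $\vac$. This conjugates the $i$th pair by $G_1\cdots G_i$ and leaves a product of $2n$ fields. By Lemma \ref{lem:wick}, its value is a Pfaffian. To identify the entries, put $\omega_i=\omega^\sigma\circ G_1\cdots G_i$. By Lemma \ref{lem:two}(b,c), the kernel of $\omega_i$ in sector $\sigma_i$ is the kernel $K^{(i)}$ of \eqref{eq:recK}. The entry within the $i$th pair is therefore
\[
\omega_i[\delta_{x_i}\alpha_{x_i}]=\omega_i[1-\alpha_{x_i}\beta_{x_i}]=1-K^{(i)}(x_i,x_i+1).
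\]
For $i<j$, the entry joining a field $\phi$ of pair $i$ to a field $\phi'$ of pair $j$ is $\omega_i[\phi\,G_{i+1}\cdots G_j\,\phi']$.

In each pair of rows and columns, pass from $(\delta,\alpha)$ to $(\alpha,-\delta)$. This transformation has determinant one, so it changes neither the Pfaffian nor the diagonal blocks. For $i\le j$ and $y\in\Z$ consider the column
\[
\begin{pmatrix}\omega_i[\alpha_{x_i}G_{i+1}\cdots G_j\,\psi_y^{*,\sigma_j}]\\[2pt]
-\omega_i[\delta_{x_i}G_{i+1}\cdots G_j\,\psi_y^{*,\sigma_j}]\end{pmatrix}.
\]
For $j=i$ it equals $\mathbf k[K^{(i)},x_i](y)$, by Lemma \ref{lem:two}(a). By \eqref{eq:gamma} and \eqref{eq:one} it obeys the recursion \eqref{eq:recg}. It is therefore $\mathbf g_{ij}(y)$. Since $\alpha_y\vac=\psi_y^*\vac$ and $\delta_y\vac=(\psi^*_{y+1}-\psi^*_y)\vac$, the block $(i,j)$ is $(\mathbf g_{ij}(x_j),-\nabla\mathbf g_{ij}(x_j))$. Absorbing $(1+\theta)^{-n}$ into the matrix turns \eqref{eq:term} into $\frac12(1+\sigma\Phi)\Pf\K^{\sigma,S}$.
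\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:events}]
Define $\mathcal A_yf(\eta)=\theta(r_y+l_y)\,\eta(y-1)\eta(y)f(\eta\setminus\{y-1,y\})$. This is the matrix of rates of the jumps counted by $\mathsf N_y$. By the Markov property, the required density is
\[
\mu_0\bigl(e^{s_1L}\mathcal A_{y_1}e^{(s_2-s_1)L}\cdots\mathcal A_{y_q}e^{(t-s_q)L}\hat\eta_{x_1}\cdots\hat\eta_{x_n}1\bigr).
\]
The one-site operator $f\mapsto\eta(x)f(\eta\setminus\{x\})$ sends both $1$ and $(-\theta)^{\eta(x)}$ to $\eta(x)$. It therefore equals $(1-X_x)Z_x/(1+\theta)$. By \eqref{eq:JW},
\[
(1-X_y)(1-X_{y-1})Z_{y-1}Z_y=\delta_y\alpha_y\,\delta_{y-1}\beta_{y-1}\,\beta_{y-1}\alpha_y=\delta_y\delta_{y-1}.
\]
Hence $\mathcal A_y=\theta(r_y+l_y)(1+\theta)^{-2}(-\delta_y)(-\delta_{y-1})$ in each sector, and no twist occurs.

Apply Lemma \ref{lem:wick} as in the preceding proof, with $S=\emptyset$. That proof identifies the two-point functions with $1+\theta$ times the entries of \eqref{eq:ext}, the label $(x,s;1)$ corresponding to $\alpha_x$ and the label $(x,s;2)$ to $-\delta_x$. Fields $\delta$ at distinct sites anticommute, so skew symmetry gives their equal-time entry correctly in either order. Finally $\delta_0=-\sigma\delta_N$, which is the stated convention.
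\end{proof}

\section{Initial conditions}\label{sec:initial}

We use the Schur complement formulas for skew-symmetric matrices $Q,Q'$ of even sizes:
\begin{equation}\label{eq:schur}
\Pf\begin{pmatrix}Q&P\\-P^T&Q'\end{pmatrix}=\Pf Q\,\Pf(Q'+P^TQ^{-1}P)=\Pf Q'\,\Pf(Q+PQ'^{-1}P^T).
\end{equation}
Each holds when the inverse in it exists, and follows from $\Pf(BAB^T)=\det B\Pf A$.

\begin{proof}[Proof of Lemma \ref{lem:ber}]
Let $\kappa_x=\E(-\theta)^{\eta_0(x)}$, so that $\mu_0(f_W)=\prod_{x\in W}\kappa_x$. Let $\omega$ be the functional that extracts the coefficient of $f_\emptyset$ in the basis $(f_W)$. Then $\mu_0=\omega\circ\prod_x(1+\kappa_xX_x)$.

In either sector $\omega(|\bm y\rangle)=\mathbb I(\bm y=\emptyset)$, so Lemma \ref{lem:wick} applies to $\omega$. Moreover $1+\kappa_xX_x=(\beta_x+\kappa_x\alpha_x)\beta_x$ is a product of two fields. Thus $\mu_0(f^\sigma_{\bm y})$ has the form of the left side of \eqref{eq:schur}, where $Q'=0$, the $2N\times2N$ matrix $Q$ does not depend on $\bm y$, and the $j$th column of $P$ depends only on $y_j$. The case $\bm y=\emptyset$ gives $\Pf Q=1+\sigma\Phi$. If this is nonzero, \eqref{eq:schur} proves \eqref{eq:adm}.

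If $1+\sigma\Phi=0$, then $f_Wf_{\cL\setminus W}=f_{\cL}=-\sigma$ almost surely at $\eta_0$. Both factors lie in $[-1,1]$, so $f_{\cL\setminus W}=-\sigma f_W$, and both sides of \eqref{eq:adm} vanish.
\end{proof}

\section{Lower bound on the number of Pfaffians}\label{sec:lower}

We reweight the trajectory between two times and examine the resulting joint weights of the two end configurations. Under \eqref{eq:expansion}, on $M$ sites these weights lie in a variety of dimension $O(RM^2)$, however many intermediate points are reweighted. We then show that coalescence makes a much larger family of weights attainable.

Assume \eqref{eq:expansion} and the hypotheses of Theorem \ref{thm:lower}. Fix $s<t$ in $\mathcal T$ and put $\tau=t-s$. We treat both cases together, using a set $D$ of $M$ sites and an event $\mathcal E$.
\begin{itemize}
\item On the ring, $D=\cL$, $M=N$, and $\mathcal E$ is the sure event.
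\item On $\Z$, put $k=2$ and choose $b$ such that $\Pp(|\eta_0\cap[-b,b]|\ge2)>0$. For an arbitrary $M\ge3$, let $D=\{b+1,\dots,b+M\}$. Let $\mathcal E$ be the event that the sites $b$ and $b+M+1$ are empty throughout $[s,t]$.
\end{itemize}
Let $\mathcal M$ be the space of complex matrices $T(A,B)$ indexed by $A,B\subset D$ with $|A|=k$ and $|B|=k-1$. For a space-time point $p=(x,u)$, write $\eta(p)=\eta_u(x)$.

\subsection{Reweighting a Pfaffian expansion}

\begin{lem}\label{lem:tilt}
There is an algebraic set $\mathcal P\subset\mathcal M$ of dimension at most $2RM(4M-1)$ with the following property. For any finite $\Pi'\subset\cL\times\mathcal T$ disjoint from $D\times\{s,t\}$, and any $z_p\in\C$, the set $\mathcal P$ contains the matrix
\begin{equation}\label{eq:tilt}
T(A,B)=\E\Bigl[\mathbb I(\eta_s\cap D=A,\ \eta_t\cap D=B)\prod_{p\in\Pi'}z_p^{\eta(p)}\Bigr].
\end{equation}
\end{lem}

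\begin{proof}
Put $\Pi_0=D\times\{s,t\}$ and $C=C(A,B)=(A\times\{s\})\cup(B\times\{t\})$. Let $\mathcal P$ be the Zariski closure of the set of matrices
\[
(A,B)\mapsto\sum_{a=1}^R\Pf\mathbf M_a|_{C\times C},
\]
where the $\mathbf M_a$ range over skew-symmetric matrices indexed by $\Pi_0\times\{1,2\}$. It is the closure of a polynomial image of a space of dimension $R\binom{4M}2$, which gives the dimension bound.

Let $\Pi=\Pi_0\cup\Pi'$. Put $g_p=-1$ on $\Pi_0$ and $g_p=z_p-1$ on $\Pi'$. Since $\mathcal P$ is closed, we may assume that all $g_p\ne0$. Then
\begin{equation}\label{eq:incl}
T(A,B)=\E\prod_{p\in C}\eta(p)\prod_{p\in\Pi\setminus C}\bigl(1+g_p\eta(p)\bigr)
=\sum_{C\subset I\subset\Pi}\rho(I)\prod_{p\in I\setminus C}g_p.
\end{equation}
Consider the contribution of one kernel $\K_a$, restricted to $\Pi$. Let $J_p$ have the diagonal block $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ at $p$ and zeros elsewhere, and let $J=\sum_{p\in\Pi}J_p$. Expansion in pairings gives
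\[
\Pf\Bigl(\K_a+\sum_{p\in\Pi}u_pJ_p\Bigr)=\sum_{I\subset\Pi}\Pf\K_a|_{I\times I}\prod_{p\in\Pi\setminus I}u_p.
\]
Take $u_p=g_p^{-1}$ off $C$ and $u_p=g_p^{-1}+1=0$ on $C$. Put $Q=\K_a+\sum_{p\in\Pi}g_p^{-1}J_p$. The contribution to \eqref{eq:incl} is then $c_a\prod_{p\in\Pi}g_p$ times
\[
(-1)^{|C|}\Pf\Bigl(Q+\sum_{p\in C}J_p\Bigr)=\Pf Q\cdot\Pf(Q^{-1}-J)|_{C\times C}.
\]
This equality holds for invertible $Q$ by \eqref{eq:schur}, with $Q'=-J|_{C\times C}$ and $P$ the coordinate inclusion.

The matrix $Q$ does not depend on $(A,B)$. Since $|C|=2k-1$ is fixed, the constant factors can be absorbed by rescaling $(Q^{-1}-J)|_{\Pi_0\times\Pi_0}$. Summing over $a$ gives $T\in\mathcal P$. If some $Q$ is singular, replace each $\K_a$ by $\K_a+\epsilon J$ and let $\epsilon\to0$.
\end{proof}

\subsection{The attainable weights}

Let $\hat L$ be the following matrix, indexed by the subsets of $D$ of size $k$ or $k-1$. Its off-diagonal entries are the transition rates due to jumps within $D$. Its diagonal entry at a configuration is minus the total jump rate of the particles, including jumps out of $D$. Listing the sets of size $k$ first makes $\hat L$ block upper triangular. Its upper right block $\hat L_{12}\in\mathcal M$ records the coalescences. We regard $\hat\eta_x$ as a diagonal matrix of the same size.

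Take $\tau_0,\dots,\tau_q>0$ with sum $\tau$, and let $u_j=s+\tau_0+\dots+\tau_{j-1}$. For $h_1,\dots,h_q\in\C^D$ we claim that
\begin{equation}\label{eq:FK}
\E\Bigl[\mathbb I_{\mathcal E}\,\mathbb I(\eta_s\cap D=A,\ \eta_t\cap D=B)\,e^{\sum_{j,x}h_j(x)\eta_{u_j}(x)}\Bigr]=\nu(A)\,G(A,B),
\end{equation}
where
\begin{equation}\label{eq:G}
G=e^{\tau_0\hat L}e^{h_1\cdot\hat\eta}e^{\tau_1\hat L}\cdots e^{h_q\cdot\hat\eta}e^{\tau_q\hat L}
\end{equation}
and $\nu(A)>0$ does not depend on $q$, the $\tau_j$ or the $h_j$.

The number of particles never increases, so a path from $A$ to $B$ visits only sets of size $k$ and $k-1$. On the ring, \eqref{eq:FK} is thus the Markov property with $\nu(A)=\Pp(\eta_s=A)$. This is positive: coalescences can reduce the number of particles to $k$, and right jumps without collisions connect any two sets of size $k$.

On $\Z$, condition on $\eta_s$. Until a particle enters $b$ or $b+M+1$, the particles inside and outside $D$ use independent clocks. Hence \eqref{eq:FK} holds, with $\nu(A)$ the probability that $\eta_s\cap[b,b+M+1]=A$ and that the outside particles, evolving alone, avoid these two sites during $[s,t]$. To see that $\nu(A)>0$, suppose that at least two particles start in $[-b,b]$, and that no clock rings before time $t$ on the two bonds bounding $[-b,b+M+2]$. Inside this interval, prescribe right jumps before time $s$ that do the following in turn:
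\begin{enumerate}
\item carry the particles of $[b+1,b+M+1]$ to $b+M+2$;
\item carry the rightmost particle of $[-b,b]$ to $\max A$;
\item carry the other particles of $[-b,b]$ to $\min A$.
\end{enumerate}
Let every collision be a coalescence, and let no other jump occur in the interval before time $t$. This scenario has positive probability, which proves the claim.

The matrix \eqref{eq:FK} lies in $\mathcal P$. On the ring it has the form \eqref{eq:tilt}. On $\Z$ it is a limit of such matrices, obtained by putting $z_p=0$ at the sites $b$ and $b+M+1$ on finer and finer dyadic partitions of $[s,t]$. A polynomial vanishing on $\mathcal P$, evaluated at $\operatorname{diag}(\nu)G_{12}$, is an entire function of $\tau_1,\dots,\tau_q$, and it vanishes on a real open set. Therefore
\begin{equation}\label{eq:inP}
\operatorname{diag}(\nu)\,G_{12}\in\mathcal P\quad\text{for all products \eqref{eq:G} with complex $\tau_j$ of sum $\tau$.}
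\end{equation}

Let $\mathcal G$ be the smallest closed group of invertible matrices containing $e^{u\hat L}e^{z\hat\eta_x}e^{-u\hat L}$ for all $u,z\in\C$ and $x\in D$. Set
\[
\mathfrak g=\{Y:\ e^{zY}\in\mathcal G\text{ for all }z\in\C\},\qquad
\mathcal N=\Bigl\{T\in\mathcal M:\ \begin{pmatrix}0&T\\0&0\end{pmatrix}\in\mathfrak g\Bigr\}.
\]
By the Lie product and commutator formulas, $\mathfrak g$ is a complex Lie algebra. For $\lambda\in\Z^D$, let $\hat L_\lambda$ be the matrix that retains only the entries $(\eta,\eta')$ of $\hat L$ with $\eta-\eta'=\lambda$.

\begin{lem}\label{lem:dim}
We have $\dim\mathcal N\le2RM(4M-1)$, and $\hat L_\lambda\in\mathfrak g$ for every $\lambda\ne0$.
\end{lem}

\begin{proof}
For $g\in\mathcal G$, the matrix $ge^{\tau\hat L}$ is a limit of the products in \eqref{eq:inP}. Taking $g=\left(\begin{smallmatrix}1&T\\0&1\end{smallmatrix}\right)$ with $T\in\mathcal N$, we find that $\mathcal P$ contains the affine space
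\[
\bigl\{\operatorname{diag}(\nu)\bigl((e^{\tau\hat L})_{12}+Te^{\tau\hat L_{22}}\bigr):\ T\in\mathcal N\bigr\}.
\]
Both $\operatorname{diag}(\nu)$ and $e^{\tau\hat L_{22}}$ are invertible, so this space has dimension $\dim\mathcal N$. Lemma \ref{lem:tilt} gives the first assertion.

The algebra $\mathfrak g$ contains $e^{u\hat L}\hat\eta_xe^{-u\hat L}$ for all $u$. Hence it contains $\hat\eta_x$ and $[\hat\eta_x,\hat L]=\sum_\lambda\lambda(x)\hat L_\lambda$. Being invariant under the commuting diagonalizable maps $[\hat\eta_y,\cdot\,]$, it contains the components of this sum in their joint eigenspaces. These components are the matrices $\lambda(x)\hat L_\lambda$.
\end{proof}

\subsection{The algebra generated by the jumps}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:dim} it remains to bound $\dim\mathcal N$ from below. Let $V=\C^D$, with basis $e_x$, dual basis $e_x^*$ and matrix units $E_{xy}$. Identify the coordinate vector of $\{x_1<\dots<x_j\}$ with $e_{x_1}\wedge\dots\wedge e_{x_j}$. Our matrices then act on $\Lambda^kV\oplus\Lambda^{k-1}V$, and $\mathcal M=\Lambda^kV\otimes(\Lambda^{k-1}V)^*$.

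For $Y,Y'\in\mathfrak{sl}(V)$, let $\pi(Y,Y')$ act on $\Lambda^kV$ by the derivation induced by $Y$, and on $\Lambda^{k-1}V$ by the one induced by $Y'$. Then $\mathfrak h=\pi^{-1}(\mathfrak g)$ is a Lie subalgebra of $\mathfrak{sl}(V)\oplus\mathfrak{sl}(V)$, and $\mathcal N$ is an $\mathfrak h$-submodule of $\mathcal M$. If the integers $y-1$ and $y$ lie in $D$, a jump from $y-1$ to an empty site $y$ preserves the order of the particles. Hence
\[
\hat L_{e_{y-1}-e_y}=r_y\,\pi(E_{y-1,y},E_{y-1,y}).
\]
Taking commutators, we obtain $(E_{xy},E_{xy})\in\mathfrak h$ for all $x<y$ in $D$.

(i) On the ring there is also the jump from $N$ to $1$. It permutes $j$ particles cyclically, and so it is represented on $\Lambda^jV$ by $(-1)^{j-1}r_1E_{N1}$. The signs for $j=k$ and $j=k-1$ are opposite, whence $(E_{N1},-E_{N1})\in\mathfrak h$. For $x<y$, commuting with $(E_{yN},E_{yN})$ if $y<N$, and then with $(E_{1x},E_{1x})$ if $x>1$, gives $(E_{yx},-E_{yx})\in\mathfrak h$.

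Put $Y=E_{xx}-E_{yy}$. Then $\mathfrak h$ also contains
\begin{gather*}
[(E_{xy},E_{xy}),(E_{yx},-E_{yx})]=(Y,-Y),\\
[(Y,-Y),(E_{xy},E_{xy})]=2(E_{xy},-E_{xy}),\\
[(Y,-Y),(E_{yx},-E_{yx})]=-2(E_{yx},E_{yx}).
\end{gather*}
It follows that $(E_{xy},0)$ and $(0,E_{xy})$ lie in $\mathfrak h$ for all $x\ne y$. Thus $\mathfrak h=\mathfrak{sl}(V)\oplus\mathfrak{sl}(V)$.

Exterior powers of $V$ are irreducible under $\mathfrak{sl}(V)$, so the outer tensor product $\mathcal M$ is irreducible under $\mathfrak h$. The submodule $\mathcal N$ contains $\hat L_{12}$, which is the only nonzero block of $\sum_x\hat L_{e_x}$. This block is nonzero because $\theta<1$ and $k\ge2$. Hence $\mathcal N=\mathcal M$, and Lemma \ref{lem:dim} gives \eqref{eq:lower}.

(ii) Now $k=2$. Take $x<y<z$ in $D$. The component $\hat L_{e_{y-1}}$ describes the coalescence of a particle jumping from $y-1$. Dividing it by $1-\theta$, we see that $\mathcal N$ contains
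\[
r_y\,(e_{y-1}\wedge e_y)\otimes e_y^*+l_{y-1}\,(e_{y-2}\wedge e_{y-1})\otimes e^*_{y-2},
\]
where the second term is absent if $y-2\notin D$. The element $(E_{yz},E_{yz})$ of $\mathfrak h$ sends this to $-r_y(e_{y-1}\wedge e_y)\otimes e_z^*$. If $x<y-1$, we act further by $(E_{x,y-1},E_{x,y-1})$. In either case we obtain $(e_x\wedge e_y)\otimes e_z^*\in\mathcal N$. Lemma \ref{lem:dim} then gives
\[
\binom M3\le2RM(4M-1)\qquad\text{for every }M\ge3,
\]
which is false for large $M$.
\end{proof}

\end{document}
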